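\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\St}{\widetilde{\bf S}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rmk}{\begin{remark} \em}{\end{remark}}

\begin{document}

\title[Instability of Aloff-Wallach spaces]{A short proof of the instability of the Aloff-Wallach Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

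\begin{abstract}
We give a short proof of the theorem of C. Wang and M. Y.-K. Wang that every invariant Einstein metric on an Aloff-Wallach space $N_{k,l}$ is linearly unstable. The Einstein equations are never solved, and no classification or numerical value is used. The exceptional spaces $N_{1,0}$ and $N_{1,1}$ are included.
\end{abstract}

\maketitle

\section{\bf Introduction}

The purpose of this note is to show that the instability of the homogeneous Einstein metrics on the Aloff-Wallach spaces can be established without knowing what these metrics are.

On a closed manifold $M^n$, $n\geq3$, a metric is Einstein exactly when it is critical for
$$\St(g)=\Vol(M,g)^{\frac{2-n}{n}}\int_M s_g\,d\vol_g,$$
where $s_g$ denotes scalar curvature. A symmetric $2$-tensor is called a {\em TT-tensor} if its trace and divergence vanish. For such a tensor $h$, the Hessian $\St''_g(h,h)$ at an Einstein metric is a negative multiple of $\langle\nabla^*\nabla h-2\mathring{R}h,h\rangle_{L^2}$; see \cite[4.60]{Bes87}.

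\begin{defn}
An Einstein metric $g$ is $\St$-linearly unstable if $\St''_g(h,h)>0$ for some TT-tensor $h$. When $s_g>0$, it is $\nu$-linearly unstable if the second variation of Perelman's $\nu$-entropy at $g$ is positive in some direction.
\end{defn}

If $s_g>0$, the two second variations agree on TT-tensors up to a positive factor \cite{CHI04}, \cite{CH15}. The first kind of instability therefore implies the second.

For coprime integers $k,l$, put
$$U_{k,l}=\{\diag(z^k,z^l,z^{-k-l}):|z|=1\},\qquad N_{k,l}=\SU(3)/U_{k,l}.$$
Invariant Einstein metrics on these $7$-manifolds were found by M. Wang \cite{W82}, Castellani and Romans \cite{CR84}, and Page and Pope \cite{PP84}. Their classification was completed by Nikonorov \cite{Nik04}. The result that we reprove is Theorem 1.3 of \cite{WW18}.

\begin{thm}[C. Wang and M. Y.-K. Wang]\label{main}
Every $\SU(3)$-invariant Einstein metric on every $N_{k,l}$ is $\St$-linearly unstable, and hence $\nu$-linearly unstable.
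\end{thm}

The proof in \cite{WW18} starts from the classification. It substitutes the parametrized solutions of \cite{CR84} into the discriminant of a $2\times2$ block of the Hessian, and estimates the resulting quartic on the parameter intervals given by \cite{CR84} and \cite{PP84}. One further metric, on $N_{1,0}$, is treated using the approximate coordinates in \cite{Nik04}. This is the proof to which the survey \cite{SS25} refers, and we know of no other that covers all the metrics. The Sasaki Einstein metric on $N_{1,1}$ also falls under a general theorem of Semmelmann, Wang and Wang \cite{SWW20}. Their criterion for nearly parallel ${\rm G}_2$ manifolds requires $b_3>0$, and so does not apply to $N_{k,l}$.

We keep the strategy of \cite{WW18}, which is to find a curve of invariant metrics along which $\St$ has positive second derivative. What is new is the choice of curves. For a diagonal metric one rule always works: stretch the shortest root space at twice the rate of the circle fibre of $N_{k,l}\to\SU(3)/T^2$. With this ratio, $k$ and $l$ drop out of the second derivative (\S\ref{diagonal}). For the remaining metrics, we vary the product of two unequal eigenvalues and keep their sum fixed. The scalar curvature is then an affine function of the reciprocal of the product, and this alone forces instability (\S\ref{exceptional}).

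\section{\bf Instability of Einstein metrics on $N_{k,l}$}

\subsection{Invariant metrics and their variations}

Write $K=U_{k,l}$, with Lie algebra $\kf$, and let $Q(X,Y)=-6\,\tr(XY)$ be minus the Killing form of $\su(3)$. Invariant metrics on $N_{k,l}$ correspond to $K$-invariant inner products on
$$\m=\kf^{\perp}=\m_0\oplus\m_1\oplus\m_2\oplus\m_3.$$
Here $\m_0$ is the line of diagonal matrices orthogonal to $\kf$. For $i=1,2,3$, the root space $\m_i$ is the plane of off-diagonal matrices whose $i$-th row and column vanish. We call a metric {\em diagonal} if it has the form
\begin{equation}\label{diag}
g=x_0Q|_{\m_0}\oplus x_1Q|_{\m_1}\oplus x_2Q|_{\m_2}\oplus x_3Q|_{\m_3}.
\end{equation}

After permuting the coordinates of $\cc^3$ and replacing $z$ by $z^{-1}$ if necessary, we may suppose $k\geq l\geq0$. The circle $K$ rotates $\m_1,\m_2,\m_3$ with speeds $k+2l$, $2k+l$, $k-l$. These are distinct and non-zero unless $(k,l)$ is $(1,0)$ or $(1,1)$. By Schur's lemma, non-diagonal invariant metrics occur only in these two cases.

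We use the standard formula for the scalar curvature (\cite[7.39]{Bes87}, \cite{WZ86}). If $\{E_a\}$ is a $Q$-orthonormal and $g$-orthogonal basis of $\m$, and $r_a=g(E_a,E_a)$, then
\begin{equation}\label{scal}
s_g=\frac12\sum_a\frac1{r_a}-\frac12\sum_{a<b<c}Q([E_a,E_b],E_c)^2\,\frac{r_a^2+r_b^2+r_c^2}{r_ar_br_c}.
\end{equation}
For an invariant metric, $\St(g)=\Vol(g)^{2/7}s_g$. If it is Einstein, then $s_g>0$: otherwise Bochner's theorem would make its Killing fields parallel, and hence commuting.

The next lemma is well known; compare \cite[\S2.2]{WW18} and \cite[\S3]{Lau21}.

\begin{lem}\label{TT}
Let $g_t$ be a smooth curve of invariant metrics with $g=g_0$ Einstein. If $\frac{d^2}{dt^2}\St(g_t)>0$ at $t=0$, then $g$ is $\St$-linearly unstable.
\end{lem}

\begin{proof}
As $g$ is critical, the second derivative equals $\St''_g(h,h)$, where $h=\dot g_0$. By \cite{BE69}, $h$ splits uniquely into a divergence-free tensor $h'$ and a Lie derivative $L_Xg$. Uniqueness makes $h'$ invariant, so its trace is constant. Thus $h=h_0+cg+L_Xg$, with $c\in\rr$ and $h_0$ a TT-tensor. Since $\St$ is unchanged by scaling and by diffeomorphisms, $g$ and $L_Xg$ lie in the null space of $\St''_g$. Hence $\St''_g(h_0,h_0)=\St''_g(h,h)>0$.
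\end{proof}

\subsection{Instability of the diagonal Einstein metrics}\label{diagonal}

In this subsection $(k,l)$ is arbitrary, and $i$ runs over $1,2,3$. Let $Z=\ii\,\diag(z_1,z_2,z_3)$ be a $Q$-unit vector in $\m_0$. Then $\ad Z$ rotates $\m_i$ with speed $|\alpha_i|$, where $\alpha_1=z_2-z_3$, $\alpha_2=z_3-z_1$, $\alpha_3=z_1-z_2$. We have
$$\sum\alpha_i=0,\qquad \sum\alpha_i^2=\tfrac12.$$

Apply (\ref{scal}) to the metric (\ref{diag}), using $Z$ and the real and the imaginary unit matrix in each $\m_i$. The triple consisting of $Z$ and the basis of $\m_i$ has squared structure constant $\alpha_i^2$. The only other contributions come from four triples with one vector in each root space, each with squared structure constant $\frac1{12}$. The terms in $1/x_0$ cancel, leaving
$$s_g=\sum\frac1{x_i}-\frac{x_1^2+x_2^2+x_3^2}{6x_1x_2x_3}-\frac{x_0}{2}\sum\frac{\alpha_i^2}{x_i^2}.$$
Set
$$\sigma=x_1+x_2+x_3,\qquad D=x_1x_2x_3,\qquad C_i=\frac{3x_0D\,\alpha_i^2}{x_i^2}\geq0.$$
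The volume is proportional to $x_0^{1/2}D$. Up to a positive constant factor, therefore,
\begin{equation}\label{F}
\St=x_0^{1/7}D^{-5/7}F,\qquad\text{where}\quad F=3\sigma^2-4\sum x_i^2-\sum C_i.
\end{equation}

Now let $g$ be Einstein, and put $\lambda=F/7$. Criticality gives $x_0\,\partial F/\partial x_0=-\lambda$ and $x_i\,\partial F/\partial x_i=5\lambda$. Together with $F=7\lambda$, these equations read
\begin{equation}\label{Einstein}
\sum C_i=\lambda,\qquad C_i=3\lambda-3\sigma x_i+4x_i^2,\qquad 8\lambda=3\sigma^2-4\sum x_i^2.
\end{equation}

\begin{lem}\label{quarter}
A diagonal Einstein metric satisfies $\min(x_1,x_2,x_3)\leq\sigma/4$.
\end{lem}

\begin{proof}
Suppose not, and scale $g$ so that $\sigma=4$. Then $x_i=1+y_i$, with $y_i>0$ and $y_1+y_2+y_3=1$. The last equation in (\ref{Einstein}) becomes $\lambda=3+y_1y_2+y_2y_3+y_3y_1$. The middle one then gives $C_1=1-y_1+y_1^2+3y_2y_3$, so that
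$$x_1^2C_1=(1+y_1)(1+y_1^3)+3(1+y_1)^2y_2y_3.$$
Since $4y_2y_3\leq(1-y_1)^2$, we obtain
$$1<x_1^2C_1<2(1+y_1)+(1-y_1^2)^2<2(1+y_1)+2(1-y_1)=4.$$
The same bounds hold for the other two indices. As $x_i^2C_i=3x_0D\alpha_i^2$, it follows that $\max|\alpha_i|<2\min|\alpha_i|$. This contradicts $\sum\alpha_i=0$, which says that the largest $|\alpha_i|$ is the sum of the other two.
\end{proof}

\begin{prop}\label{diagprop}
Every diagonal Einstein metric on $N_{k,l}$ is $\St$-linearly unstable.
\end{prop}

\begin{proof}
Relabel the indices so that $x_3$ is the least of $x_1,x_2,x_3$. From $C_3\geq0$ and Lemma \ref{quarter} we get
\begin{equation}\label{bound}
3\lambda\geq x_3(3\sigma-4x_3)\geq8x_3^2.
\end{equation}
Consider the curve of metrics $(e^tx_0,\,x_1,\,x_2,\,e^{2t}x_3)$. Along it, $\St$ is a positive multiple of $e^{-9t/7}F(t)$, where
$$F(t)=A+Be^{2t}-x_3^2e^{4t}-(C_1+C_2)e^{3t}-C_3e^{-t}$$
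for some constants $A$ and $B$. The operator $\frac{d^2}{dt^2}-2\frac{d}{dt}$ annihilates $1$ and $e^{2t}$, and it multiplies both $e^{3t}$ and $e^{-t}$ by $3$. Hence
$$F''(0)-2F'(0)=-8x_3^2-3\sum C_i=-8x_3^2-3\lambda.$$
We have $F(0)=7\lambda$, and criticality gives $F'(0)=9\lambda$. So $F''(0)=15\lambda-8x_3^2$, and
$$\frac{d^2}{dt^2}\Big|_{t=0}e^{-9t/7}F(t)=F''(0)-\frac{18}{7}F'(0)+\frac{81}{49}F(0)=\frac87\,(3\lambda-7x_3^2).$$
This is positive by (\ref{bound}), and Lemma \ref{TT} applies.
\end{proof}

\begin{rmk}
The constant $\frac14$ in Lemma \ref{quarter} was suggested by the explicit solutions of \cite{CR84}, which lie on the conic $8\sum x_i^2=3\sigma^2$. It is attained by the $3$-Sasakian metric on $N_{1,1}$, for which $(x_1,x_2,x_3)=(1,1,2)$, $C_i=1$ and $\lambda=3$.
\end{rmk}

\subsection{Instability of the remaining Einstein metrics on $N_{1,0}$ and $N_{1,1}$}\label{exceptional}

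Both spaces are handled by the following observation.

\begin{lem}\label{affine}
Let $g_u$, $u>0$, be a smooth curve of invariant metrics defined near $u_0$, with $g_{u_0}$ Einstein. Suppose that $s_{g_u}$ is an affine function of $1/u$, and that $\Vol(g_u)$ is proportional to $u$ or to $\sqrt u$. Then $g_{u_0}$ is $\St$-linearly unstable.
\end{lem}

\begin{proof}
In terms of $t=\log(u/u_0)$ we have $\St=Ae^{\epsilon t}+Be^{(\epsilon-1)t}$, where $\epsilon=\frac27$ or $\frac17$. Thus
$$\frac{d^2\St}{dt^2}=(2\epsilon-1)\frac{d\St}{dt}+\epsilon(1-\epsilon)\St.$$
At $t=0$ the first term on the right vanishes and the second is positive. Now use Lemma \ref{TT}.
\end{proof}

We replace $U_{1,0}$ by its conjugate $U_{1,-1}$. Put $\n=\m_0\oplus\m_3$ and $W=\m_1\oplus\m_2$, so that
$$[\n,\n]\subset\kf\oplus\n,\qquad[\n,W]\subset W,\qquad[W,W]\subset\kf\oplus\n.$$
Identify $W$ with $\cc^2$ through the third column. A block diagonal matrix $\diag(Y,-\tr\,Y)$, with $Y\in\mathfrak{u}(2)$, then acts on $W$ as $Y+\tr\,Y$.

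The circle $K$ rotates $W$ with a single speed, which does not occur in $\n$. It does so through the complex structure $J=\diag(\ii,-\ii)$ on $N_{1,-1}$, and through $J=\ii$ on $N_{1,1}$. The invariant metrics are consequently those of the form
$$g=g|_{\n}\oplus w_1Q|_{W_1}\oplus w_2Q|_{W_2},$$
where $g|_\n$ is $K$-invariant and $W=W_1\oplus W_2$ is any $Q$-orthogonal splitting into $J$-complex lines. Rotating the splitting to reach the non-diagonal metrics is a device used in \cite{Nik04}.

Choose a $Q$-orthonormal and $g$-orthogonal basis $e_0,e_1,e_2$ of $\n$, and let $p_a=g(e_a,e_a)$. On $N_{1,1}$ we have $\n=\su(2)$. On $N_{1,-1}$ we take $e_0\in\m_0=\rr\,\diag(\ii,\ii,-2\ii)$ and $e_1,e_2\in\m_3\subset\su(2)$; there $p_1=p_2$. In both cases $\ad\,e_a|_W=\gamma_aJ_a$, with $\gamma_a>0$ and $J_a$ an orthogonal complex structure. For a $Q$-unit vector $f\in W_1$, set
$$\kappa_a=Q(J_af,Jf)^2,\qquad u=w_1w_2,\qquad \tau=\frac{(w_1-w_2)^2}{u}=\frac{(w_1+w_2)^2}{u}-4.$$

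Since $J_a$ is skew and orthogonal, each of its diagonal blocks relative to $W_1\oplus W_2$ has squared norm $2\kappa_a$, and each off-diagonal block has squared norm $2(1-\kappa_a)$. In (\ref{scal}), the triples formed by $e_a$ and two vectors of $W$ thus contribute $-\gamma_a^2$ times
$$\frac{\kappa_a}{2}\left(\frac{p_a}{w_1^2}+\frac{p_a}{w_2^2}+\frac4{p_a}\right)+(1-\kappa_a)\,\frac{p_a^2+w_1^2+w_2^2}{p_aw_1w_2}.$$
The only other triple is $e_0,e_1,e_2$. Writing $\mu=Q([e_0,e_1],e_2)^2$ and using $w_1^2+w_2^2=(\tau+2)u$, we find
\begin{equation}\label{scalW}
\begin{split}
s_g={}&\sum_a\frac1{2p_a}-\frac{\mu}{2}\,\frac{p_0^2+p_1^2+p_2^2}{p_0p_1p_2}+\frac{w_1+w_2}{u}\\
&-\sum_a\gamma_a^2\left[\frac{p_a}{u}+\frac{\tau+2}{p_a}+\kappa_a\tau\left(\frac{p_a}{2u}-\frac1{p_a}\right)\right].
\end{split}
\end{equation}
The volume is proportional to $u\sqrt{p_0p_1p_2}$.

\begin{prop}\label{N10}
Every invariant Einstein metric on $N_{1,0}\cong N_{1,-1}$ is $\St$-linearly unstable.
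\end{prop}

\begin{proof}
The bracket $[f,Jf]$ is fixed by $K$, and so is orthogonal to $\m_3$. Hence $\kappa_1=\kappa_2=0$. Write $f$ as a multiple of $(\zeta_1\cos\theta,\zeta_2\sin\theta)$, with $|\zeta_1|=|\zeta_2|=1$ and $0\leq\theta\leq\frac\pi2$. Since $J_0=\pm\ii$, we have $\kappa_0=\cos^22\theta$.

By Proposition \ref{diagprop} we may assume that $g$ is not diagonal. Then $w_1\neq w_2$ and $0<\theta<\frac\pi2$. We can therefore vary $w_1,w_2,\theta$ smoothly as functions of $u$, holding $w_1+w_2$ and $\sqrt\tau\cos2\theta$ fixed. Keep the $p_a$ and $\zeta_1,\zeta_2$ fixed as well. Along this curve each $\kappa_a\tau$ is constant and $\tau$ is affine in $1/u$. So (\ref{scalW}) is affine in $1/u$, and Lemma \ref{affine} applies.
\end{proof}

\begin{prop}\label{N11}
Every invariant Einstein metric on $N_{1,1}$ is $\St$-linearly unstable.
\end{prop}

\begin{proof}
Here the $\gamma_a$ are equal, and $J_0,J_1,J_2$ anticommute. The splittings $W_1\oplus W_2$ are parametrized by the $Q$-unit vectors $\xi=\sum\xi_ae_a$ of $\su(2)$: we take $W_1$ to be the $\ii$-eigenline of $\sum\xi_aJ_a$. Then $Jf=\sum\xi_aJ_af$, so $\kappa_a=\xi_a^2$.

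We first arrange that $\xi=e_0$. If $w_1=w_2$, the splitting is ours to choose. If not, note that moving $\xi$ alone preserves the volume. By (\ref{scalW}), $\xi$ is then a critical point on the unit sphere of the quadratic form
$$\sum_a\left(\frac{p_a}{2u}-\frac1{p_a}\right)\xi_a^2.$$
As $p\mapsto\frac{p}{2u}-\frac1p$ is strictly increasing for $p>0$, this form has the same eigenspaces as $g|_\n$. So $\xi$ is an eigenvector of $g|_\n$, and we may choose the basis with $e_0=\xi$.

The subgroup $\SU(2)$ centralizes $K$. Conjugating by one of its elements replaces $g$ by an isometric invariant metric with $e_0\in\m_0$. Then $e_1,e_2$ span $\m_3$, the lines $W_1,W_2$ are $\m_1,\m_2$ in some order, and $\kappa_1=\kappa_2=0$. If $p_1=p_2$, the metric is diagonal and Proposition \ref{diagprop} applies.

If $p_1\neq p_2$, vary $v=p_1p_2$, holding $p_1+p_2$ and all other data fixed. The variables $p_1,p_2$ enter (\ref{scalW}) only linearly through
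$$p_1+p_2,\qquad\frac1{p_1}+\frac1{p_2}=\frac{p_1+p_2}{v},\qquad\frac{p_0^2+p_1^2+p_2^2}{p_1p_2}=\frac{p_0^2+(p_1+p_2)^2}{v}-2.$$
Hence $s_g$ is affine in $1/v$, while the volume is proportional to $\sqrt v$. Lemma \ref{affine} applies once more.
\end{proof}

On every other $N_{k,l}$, all invariant metrics are diagonal. Propositions \ref{diagprop}, \ref{N10} and \ref{N11} therefore give $\St$-linear instability in all cases. Since the scalar curvature is positive, $\nu$-linear instability follows, and Theorem \ref{main} is proved.

\end{document}
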